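\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\val}{val}

\title{Private Learning of Neural Networks of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the number of samples needed to learn norm-bounded
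  neural networks with pure differential privacy does not depend on
  their size. For networks whose Frobenius norms have product at most
  \(B\), we prove a margin bound in which the cost of privacy is
  \(\widetilde{O}(B^2/(\rho^2\eps n))\) at margin \(\rho\), for any
  width, depth, and input dimension. This resolves an open problem of
  Bassily, Mohri, and Suresh (COLT 2022), and is optimal up to
  logarithmic factors. The method is to randomly project the input and
  the hidden layers, at many resolutions at once, and lift the
  projections back. It also gives a width-independent private bound
  that scales with the product of the operator norms, and is
  polynomial in the depth and the stable ranks. For Lipschitz losses
  we get the nearly optimal excess risk
  \(\widetilde{O}(B/\sqrt{\eps n})\). We also prove that, even for
  networks of depth one, purely private mechanisms that output linear
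  functions cannot reach this rate.
\end{abstract}

\section{Introduction}

Training a neural network on sensitive examples is among the most
common tasks in private machine learning. By a network of depth \(L\)
we mean a function on the Euclidean unit ball \(B_2^d\) of the form
\begin{equation}\label{eq:net}
  f(x) = W_L\,\sigma(W_{L-1}\cdots\sigma(W_1x)),
\end{equation}
where \(W_1,\ldots,W_L\) are matrices, \(W_L\) has one row, and the
activation \(\sigma:\R\to\R\) is applied to each coordinate.
Throughout the paper, \(\sigma\) is a fixed \(1\)-Lipschitz function
with \(\sigma(0)=0\), for example the ReLU or \(\tanh\). Networks
often have far more parameters than there are training examples, so
the useful generalization bounds are those that depend on the norms of
the matrices and not on their dimensions. Without privacy, many such
bounds are known, in terms of Frobenius
norms~\cite{NTS15,GRS18,Sel23,MS23}, or of operator norms together
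with other norms~\cite{BFT17,NBS18,Pre26}.

We ask for similar bounds under differential privacy~\cite{DMNS06}. A
mechanism \(\mech\) is \((\eps,\delta)\)-differentially private when
\[
  \Pr(\mech(S)\in E)\le e^\eps\Pr(\mech(S')\in E)+\delta
\]
holds for all events \(E\) and all samples \(S,S'\) that differ in one
example. All our mechanisms have \(\delta=0\), in which case we call
them \(\eps\)-differentially private, or purely private. Non-private
generalization bounds do not carry over to this setting in general.
Threshold functions, for instance, have VC dimension one and cannot be
learned privately~\cite{ALMM19}, and private optimization over a
Euclidean ball has error that grows with the dimension~\cite{BST14}.
This leads to the following questions.
\begin{enumerate}
\item Is there a private learner for norm-bounded networks whose
  margin bound does not depend on the size of the network?
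\item Can the cost of privacy be as small as it is for linear
  classifiers?
\item What is the best size-independent excess risk for Lipschitz
  losses, such as the hinge loss or the absolute loss, under pure
  privacy?
\end{enumerate}
Question 1 is the second of two open problems posed by Bassily, Mohri,
and Suresh~\cite{BMS22open}. As far as we know, question 3 was open
even for \(L=1\). We answer all three, up to logarithmic factors.

Some notation is needed to state the known bounds and ours. Let
\(\cN(B)\) be the class of all networks, of any depth and widths, with
\(\prod_\ell\|W_\ell\|_F\le B\). The sample
\(S=((x_1,y_1),\ldots,(x_n,y_n))\) consists of \(n\ge2\) independent
draws from a distribution \(\mu\). For labels in \(\{-1,+1\}\), the
error of a hypothesis \(h\), and the best empirical margin error in a
class \(\cF\), are
\[
  \err_\mu(h)=\Pr_{(x,y)\sim\mu}(yh(x)\le0);
  \qquad
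  \opt_\rho=\min_{f\in\cF}\frac1n|\{i:y_if(x_i)\le\rho\}|.
\]
For linear functions of norm at most \(B\), there is a purely private
learner for which\footnote{We write \(a\lesssim b\), or
  \(b\gtrsim a\), if \(a\le Cb\) for an absolute constant \(C\). No
  constant or logarithmic factor in our bounds depends on \(d\), on
  the widths, or on \(\sigma\). We always assume \(0<\eps\le1\).}
\begin{equation}\label{eq:margin}
  \err_\mu(h)-\opt_\rho\lesssim
  \sqrt{\frac{\opt_\rho\cdot\Gamma}{n}}+\frac{\Gamma}{\eps n}
\end{equation}
with \(\Gamma=\widetilde{O}(B^2/\rho^2)\)~\cite{BMS22}; the separable
case is in~\cite{NUZ20}. For networks with a sigmoid-type activation
and \(N\) neurons per layer, the bound in~\cite{BMS22} is
\[
  \frac{B\sqrt N}{\rho\sqrt n}+\frac{B^2N}{\rho^2\eps n},
\]
up to logarithms and factors depending on the depth and the
activation. It is free of the input dimension, but says nothing once
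the width exceeds the sample size. We are not aware of a later bound
that removes the width.

\paragraph{Results.} Our first theorem shows that the guarantee known
for linear classifiers holds for all networks.

\begin{theorem}\label{thm:frob}
  Let \(\cF=\cN(B)\), \(0<\rho\le B\), and \(0<\beta\le\frac12\).
  There is an \(\eps\)-differentially private mechanism whose output
  \(h\), for every \(\mu\), satisfies \eqref{eq:margin} with
  probability at least \(1-\beta\), where
  \[
    \Gamma=\frac{B^2}{\rho^2}\,\log^{10}\!\left(\frac{2B}{\rho}\right)
    \log\frac n\beta.
  \]
\end{theorem}

The term \(B^2/(\rho^2\eps n)\) is necessary already for linear
classifiers, and also when \(\delta>0\) is small
(Section~\ref{sect:lb}). Thus Theorem~\ref{thm:frob} settles questions
1 and 2.

The product of Frobenius norms is typically exponential in the depth,
and the product of operator norms can be much smaller. Our method
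handles this regime too. For \(s\ge1\), let \(\cN(B,s,L)\) be the
class of networks of depth at most \(L\), and any widths, such that
\[
  \prod_\ell\max\left\{\|W_\ell\|,\ \|W_\ell\|_F/\sqrt s\right\}\le B,
\]
where \(\|\cdot\|\) is the operator norm. It contains every network of
depth at most \(L\) whose operator norms have product at most \(B\),
and whose stable ranks \(\|W_\ell\|_F^2/\|W_\ell\|^2\) are at most
\(s\). Note that \(\cN(B)=\bigcup_L\cN(B,1,L)\).

\begin{theorem}\label{thm:spec}
  Theorem~\ref{thm:frob} also holds for \(\cF=\cN(B,s,L)\), with
  \[
    \Gamma=L^3s^4\,\frac{B^2}{\rho^2}\,
    \log^{4}\!\left(\frac{2LsB}{\rho}\right)\log\frac n\beta.
  \]
  Moreover, \(h\) is the pointwise median of \(O(\log(n/\beta))\)
  networks of depth at most \(L\) with activation \(\sigma\).
\end{theorem}

Our approach resembles the JL mechanism of Nikolov~\cite{Nik23} for
query release, which randomly projects a problem to a dimension that is
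determined by the additive error one can tolerate, solves it there
with a method whose cost depends on the dimension, and lifts the
solution back. For us this method is the exponential mechanism. It
requires a small set of candidates, drawn without looking at the data,
which is likely to contain an approximation of any given network. Take
\(B=1\), and suppose we want additive error \(t\). Projecting the
input to \(t^{-2}\) dimensions removes the dependence on \(d\), as
in~\cite{NUZ20,BMS22}. A hidden layer can be projected by sampling
\(t^{-2}\) of its neurons, which is compatible with the coordinatewise
activation. Each remaining neuron then has \(t^{-2}\) inputs, so this
gives \(t^{-4}\) weights, while we are aiming for \(t^{-2}\).

To close the gap, we keep projections of each layer at every
resolution \(2^{-j}\) between \(1\) and \(t\). A neuron computed at
resolution \(2^{-j}\) needs about \(4^j\) inputs. Its values at two
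consecutive resolutions differ by about \(2^{-j}\), so sampling
\(4^{-j}t^{-2}\) neurons is enough to estimate the total effect of
this difference. Each resolution therefore costs about \(t^{-2}\)
weights. Telescoping of this kind is the multilevel Monte Carlo
method~\cite{Gil08}, and Daniely and Granot~\cite{DG24} used it to
compress two-layer networks on a fixed sample; see
also~\cite{AGNZ18,DG19} for other non-private compression bounds.
Applying it separately to each neuron of a deep network would multiply
the overhead from layer to layer. The main point of our construction
is that all neurons of a layer can share the same projections of the
previous layer, so that the costs of the layers add up.

The dependence on depth is removed by projecting and lifting once
more. We show that, after \(O(\log(1/t))\) layers of Frobenius norm at
most one, the feasible hidden states are covered by \(O(t^{-2})\)
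balls of radius \(t\). We estimate a low-dimensional projection of the
state, lift it to a feasible state with a nearby projection, as
in~\cite{Nik23}, and look up the output in a table. Golowich, Rakhlin,
and Shamir~\cite{GRS18} also replace the later layers by a simple
Lipschitz function, which they do by finding a layer of nearly rank
one.

We turn to question 3. Let \(\loss(u,y)\) be any function that is
\(1\)-Lipschitz in \(u\in\R\), and not necessarily convex. Assume that
\(\loss(0,y)\) is integrable, and write
\(R_\mu(h)=\E_{(x,y)\sim\mu}\loss(h(x),y)\).

\begin{theorem}\label{thm:lip}
  There is an \(\eps\)-differentially private mechanism whose output
  \(h\) satisfies, for every \(\mu\),
  \[
    \E R_\mu(h)-\inf_{f\in\cN(B)}R_\mu(f)\lesssim
    \frac{B\log^7n}{\sqrt{\eps n}}.
  \]
  For the class \(\cN(B,s,L)\), the same holds with right hand side
  \(BL^{3/2}s^2\log^4(Lsn)/\sqrt{\eps n}\).
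\end{theorem}

The rate \(B/\sqrt{\eps n}\) is optimal. It was known for linear
functions and convex losses when \(\delta>0\)~\cite{ABGMU22}. One run
of the exponential mechanism gives only
\(t+t^{-2}/(\eps n)\), or \((\eps n)^{-1/3}\) for the best \(t\). We
show in Theorem~\ref{thm:lb-linear} that, even against the class of
linear functions, no purely private mechanism with linear outputs does
better. To prove Theorem~\ref{thm:lip}, we run the exponential
mechanism once per resolution, each time confining the prediction at
every point to a shorter interval. The sensitivity then falls as the
number of candidates grows. Chaining has been used for private query
release~\cite{BBNS19}, and iterated exponential mechanisms for
strongly convex optimization~\cite{GTU22}. In contrast with the
latter, we localize the predictions instead of the parameters, and
need no convexity.

Our results concern sample complexity. The mechanisms do not run in
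polynomial time, and we do not address the first problem
of~\cite{BMS22open}, which is about running time. As in~\cite{BMS22},
the output need not obey the norm constraints. It also need not have
the architecture of the networks it is compared with.

\section{Preliminaries}

We write \(e_i\) for the standard basis vectors, and
\(\|Z\|_{L_2}=(\E Z^2)^{1/2}\) for a real random variable \(Z\).

\subsection{Normalized Networks}

Let \(\Sigma=\{u\mapsto\sigma(au)/a:a>0\}\). All functions in
\(\Sigma\) are \(1\)-Lipschitz and vanish at \(0\). A neuron with
activation in \(\Sigma\) becomes a neuron with activation \(\sigma\)
if we multiply its incoming weights by \(a\) and divide its outgoing
weights by \(a\). Rescaling whole layers in this way does not change
the product of the norms. Therefore, \(\cN(1,s,L)\) is exactly the set
of functions \(f=W_{L'}h_{L'-1}\) with \(L'\le L\), where
\begin{equation}\label{eq:normal}
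  h_0(x)=x,\qquad h_\ell=\sigma_\ell(W_\ell h_{\ell-1}),\qquad
  \sigma_\ell\in\Sigma,\qquad
  \|W_\ell\|\le1,\qquad\|W_\ell\|_F^2\le s.
\end{equation}
In this form \(\|h_\ell(x)\|_2\le1\) and \(|f(x)|\le1\) for
\(x\in B_2^d\). We also have \(\cN(B,s,L)=B\cdot\cN(1,s,L)\).

The classical entropy bound for Lipschitz functions~\cite{KT59} shows
that, for \(0<\eta\le1\), there is a set
\(\Sigma(\eta)\subseteq\Sigma\) with \(\log|\Sigma(\eta)|\lesssim1/\eta\)
such that every function in \(\Sigma\) is within \(\eta\), uniformly
on \([-1,1]\), of a function in \(\Sigma(\eta)\).

\subsection{Differential Privacy}

We use the following standard facts, see~\cite{DR14}. The parameters
of purely private mechanisms add under adaptive composition. If
\(\mech\) is \((\eps,\delta)\)-differentially private and \(S,S'\)
differ in \(r\) examples, then
\begin{equation}\label{eq:group}
  \Pr(\mech(S)\in E)\le e^{r\eps}\Pr(\mech(S')\in E)+re^{r\eps}\delta.
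\end{equation}

\begin{lemma}[Exponential mechanism~\cite{MT07}]\label{lm:exp}
  Let \(\cH\) be finite, and suppose each score \(Q_S(g)\),
  \(g\in\cH\), changes by at most \(\Delta\) when one example in \(S\)
  is replaced. Sampling \(g\) with probability proportional to
  \(\exp(-\eps Q_S(g)/(2\Delta))\) is \(\eps\)-differentially private.
  The gap \(Q_S(g)-\min_{\cH}Q_S\) is at most
  \(\frac{2\Delta}{\eps}\log(|\cH|/\beta)\) with probability at least
  \(1-\beta\), and at most \(\frac{2\Delta}{\eps}(1+\log|\cH|)\) in
  expectation.
\end{lemma}

\subsection{Random Projections}

Let \(T\) be a matrix with \(k\) rows and independent \(N(0,1/k)\)
entries. Then \(\E T^\top T=I\), and a direct calculation gives
\begin{equation}\label{eq:jl-var}
  \E\ip{u}{T^\top Tx-x}^2
  =\frac{\|u\|_2^2\|x\|_2^2+\ip ux^2}{k}.
\end{equation}
The Johnson-Lindenstrauss lemma (see~\cite[Section 5.3]{Ver18}) states
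that, for an absolute constant \(c>0\) and any fixed \(u\),
\begin{equation}\label{eq:jl}
  \Pr\left(\tfrac12\|u\|_2\le\|Tu\|_2\le2\|u\|_2\right)\ge1-2e^{-ck}.
\end{equation}

\subsection{Probabilistic Representations}

The next definition is a real-valued version of a notion of Beimel,
Nissim, and Stemmer~\cite{BNS13}, which Feldman and Xiao~\cite{FX14}
related to one-way communication.

\begin{definition}
  A \emph{\((t,m,\beta)\)-representation} of a class \(\cF\) is a
  random set \(\cH\) of at most \(e^m\) functions, \(m\ge1\), with the
  following property. For each \(f\in\cF\) there is a random function
  \(\widehat f\), jointly distributed with \(\cH\) and always
  belonging to it, such that
  \(\Pr(|\widehat f(x)-f(x)|>t)\le\beta\) for every \(x\). We omit
  \(\beta\) when it equals \(\frac13\).
\end{definition}

In particular, for any \(f\in\cF\) and any \(n\) points, with
probability at least \(1-n\beta\) the set \(\cH\) contains a function
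within \(t\) of \(f\) at all of these points.

\begin{lemma}\label{lm:median}
  If \(\cF\) has a \((t,m)\)-representation, then, for
  \(0<\beta\le\frac12\), it has a
  \((t,O(m\log\frac1\beta),\beta)\)-representation, whose elements are
  medians of \(O(\log\frac1\beta)\) elements of copies of the original
  one.
\end{lemma}
\begin{proof}
  Take \(r\) independent copies \(\cH_1,\ldots,\cH_r\), where \(r\) is
  the least odd integer above \(18\log\frac1\beta\). Let \(\cH\)
  consist of the pointwise medians of all tuples in
  \(\cH_1\times\cdots\times\cH_r\). The median of
  \(\widehat f_1(x),\ldots,\widehat f_r(x)\) is within \(t\) of
  \(f(x)\) unless at least half of them are not. By Hoeffding's
  inequality this has probability at most \(e^{-r/18}\).
\end{proof}

\section{The Learning Mechanisms}

In this section we reduce private learning to constructing
representations. For margin bounds a single selection suffices, and
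the argument is standard.

\begin{lemma}\label{lm:margin}
  If \(\cF\) has a \((\rho,m)\)-representation and
  \(0<\beta\le\frac12\), then an \(\eps\)-differentially private
  mechanism achieves \eqref{eq:margin} with \(\Gamma=m\log(n/\beta)\),
  with probability at least \(1-\beta\).
\end{lemma}
\begin{proof}
  Draw \(\cH\), independently of \(S\), from the representation in
  Lemma~\ref{lm:median} with failure probability \(\beta/(3n)\). Let
  \(\lambda=\log(3|\cH|/\beta)\lesssim\Gamma\), and let \(\err_S(g)\)
  be the fraction of examples with \(y_ig(x_i)\le0\). We select
  \(h\in\cH\) using Lemma~\ref{lm:exp} with score \(\err_S\) and
  \(\Delta=1/n\). This is private for every \(\cH\).

  Each of the following three events fails with probability at most
  \(\beta/3\). First, \(\cH\) contains a function \(g\) that is within
  \(\rho\), on the sample, of a function attaining \(\opt_\rho\). Such
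  a \(g\) has \(\err_S(g)\le\opt_\rho\). Second,
  \(\err_S(h)\le\min_\cH\err_S+2\lambda/(\eps n)\). Third, by the
  Chernoff bound and a union bound, all \(g\in\cH\) satisfy
  \(\err_\mu(g)\le\err_S(g)+\sqrt{2\err_\mu(g)\lambda/n}\), and hence
  \[
    \err_\mu(g)\le\err_S(g)+\sqrt{2\err_S(g)\lambda/n}+2\lambda/n.
  \]
  Since \(\eps\le1\), the three events together imply
  \eqref{eq:margin}.
\end{proof}

For Lipschitz losses we use Algorithm~\ref{alg:chain}. Let \(R_S\)
denote the average loss on \(S\). If \(I\) assigns a closed interval
\(I(x)\) to each point \(x\), let \(\pi_If(x)\) be the point of
\(I(x)\) nearest to \(f(x)\), and define
\[
  \val(I)=\inf_{f\in\cF}R_S(\pi_If).
\]
This is the best loss still available after committing to the
intervals \(I\).

\begin{algorithm}[h]
  \begin{algorithmic}
    \State Let \(I_0(x)=[-1,1]\) for all \(x\).
    \For{\(j=1,\ldots,J\)}
    \State Draw \(\cH_j\), independently, from a representation of
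    accuracy \(2^{-j}\) and failure probability \(n^{-2}\).
    \State For \(g\in\cH_j\), let \(I_j^g(x)\) be the nearest point
    projection of \([g(x)-2^{-j},g(x)+2^{-j}]\) onto \(I_{j-1}(x)\).
    \State Sample \(g_j\in\cH_j\) with probability proportional to
    \(\exp\big(-\eps n2^j\val(I_j^g)/(8J)\big)\), and set
    \(I_j=I_j^{g_j}\).
    \EndFor
    \State Output the function \(h\) that maps \(x\) to the midpoint of
    \(I_J(x)\).
  \end{algorithmic}
  \caption{The Nested Intervals mechanism}
  \label{alg:chain}
\end{algorithm}

\begin{lemma}\label{lm:chain}
  Let \(\cF\) be a class of functions with values in \([-1,1]\) that
  has a \((2^{-j},m_j)\)-representation for each \(j\in[J]\), where
  \(m_1\le\cdots\le m_J\). Then Algorithm~\ref{alg:chain}, with the
  sets \(\cH_j\) given by Lemma~\ref{lm:median}, is
  \(\eps\)-differentially private, and
  \[
    \E R_\mu(h)-\inf_{f\in\cF}R_\mu(f)\lesssim
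    2^{-J}+\sum_{j=1}^J2^{-j}\left(
      \sqrt{\frac{Jm_j\log n}{n}}+\frac{Jm_j\log n}{\eps n}\right).
  \]
\end{lemma}
\begin{proof}
  We have \(\log|\cH_j|\lesssim m_j\log n\). The interval \(I_j^g(x)\)
  is contained in \(I_{j-1}(x)\), and has length at most \(2^{1-j}\).
  Let \(u_j(x)\) be the midpoint of \(I_j(x)\), so that \(u_0=0\) and
  \(u_J=h\).

  To prove privacy, fix the sets \(\cH_1,\ldots,\cH_J\) and the
  choices \(g_1,\ldots,g_{j-1}\). The distribution of \(g_j\) does not
  change if we replace the score with
  \[
    \val(I_j^g)-R_S(u_{j-1})
    =\inf_{f\in\cF}\frac1n\sum_{i=1}^n
    \left(\loss(\pi_{I_j^g}f(x_i),y_i)-\loss(u_{j-1}(x_i),y_i)\right).
  \]
  Each summand has absolute value at most \(2^{1-j}\), because
  \(\pi_{I_j^g}f(x_i)\in I_{j-1}(x_i)\). So this score has sensitivity
  \(\Delta=2^{2-j}/n\), and round \(j\) is
  \((\eps/J)\)-differentially private by Lemma~\ref{lm:exp}. Privacy
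  follows by composition.

  Next we bound the empirical loss. Condition on \(S\) and
  \(I_{j-1}\), and pick \(f\in\cF\) with
  \(R_S(\pi_{I_{j-1}}f)\le\val(I_{j-1})+2^{-j}/n\). With probability
  at least \(1-1/n\), some \(g\in\cH_j\) has
  \(|g(x_i)-f(x_i)|\le2^{-j}\) for all \(i\). For this \(g\), the
  point \(\pi_{I_{j-1}}f(x_i)\) lies in \(I_j^g(x_i)\) by definition.
  It is nearest to \(f(x_i)\) in the larger interval, so it equals
  \(\pi_{I_j^g}f(x_i)\). For any other \(g\), these two points differ
  by at most \(2^{2-j}\). Hence
  \(\E\min_g\val(I_j^g)\le\val(I_{j-1})+5\cdot2^{-j}/n\), and
  Lemma~\ref{lm:exp} gives
  \[
    \E\val(I_j)-\E\val(I_{j-1})\lesssim2^{-j}\frac{Jm_j\log n}{\eps n}.
  \]
  We also have \(R_S(h)\le\val(I_J)+2^{-J}\) and
  \(\E\val(I_0)=\E\inf_fR_S(f)\le\inf_fR_\mu(f)\).

  It remains to bound \(\E D(h)\), where \(D=R_\mu-R_S\). Given the
  sets \(\cH_1,\ldots,\cH_J\), the pair \((u_{j-1},u_j)\) belongs to a
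  family of at most \(\prod_{q\le j}|\cH_q|\) pairs that does not
  depend on \(S\). In each pair, the functions differ by at most
  \(2^{1-j}\) everywhere. Hoeffding's inequality and a union bound
  give
  \[
    \E[D(u_j)-D(u_{j-1})]\lesssim2^{-j}\sqrt{Jm_j\log(n)/n}.
  \]
  Since \(\E D(u_0)=0\), summing the last two displays over \(j\)
  proves the lemma.
\end{proof}

\section{Representations Independent of Width}

The following lemma is our main construction.

\begin{lemma}\label{lm:width}
  For \(0<t\le1\), the class \(\cN(1,s,L)\) has a
  \((t,m)\)-representation with
  \[
    m\lesssim\frac{L^3s^4}{t^2}\log^4\left(\frac{2Ls}{t}\right).
  \]
  Its elements are networks of depth at most \(L\) with activation
  \(\sigma\).
\end{lemma}

We describe \(\widehat f\), bound its error, and then count its
possible values. The parameters are
\[
  J=\lceil\log_2(8/t)\rceil,\qquad
  M=\lceil144s^2LJ\rceil,\qquad
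  \eta=\frac{1}{8L\sqrt s},\qquad
  \zeta=\frac{\eta}{M8^J}.
\]
Write \([a]_\zeta\) for the multiple of \(\zeta\) nearest to \(a\).
Fix \(f=W_{L'}h_{L'-1}\) in the form \eqref{eq:normal}. We may assume
\(f\ne0\), and delete all neurons whose row of weights is zero.

For each layer \(0\le\ell<L'\) and each level \(j\in[J]\), we
construct a random list \(A_{\ell,j}\) of at most \(M4^j\) pairs
\((c,z)\). Here \(z\) is a real function of the input \(x\), and \(c\)
is a vector that does not depend on \(x\). The functions \(z\) are the
coordinates of a projection of the layer, and the vectors \(c\) lift
it back, giving the approximation
\[
  \widehat h_{\ell,j}(x)=\sum_{(c,z)\in A_{\ell,j}}z(x)\,c
\]
of \(h_\ell(x)\).

\paragraph{The input layer.} The list \(A_{0,j}\) consists of
\(M4^j\) pairs \(\big(G/(M4^j),\,x\mapsto\ip Gx\big)\), with
independent standard Gaussian vectors \(G\in\R^d\). Thus
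\(\widehat h_{0,j}(x)=T^\top Tx\) for a Gaussian matrix \(T\) with
\(M4^j\) rows. These lists do not depend on \(f\).

\paragraph{The hidden layers.} Let \(1\le\ell<L'\); we suppress
\(\ell\) in the notation for individual neurons. Write row \(i\) of
\(W_\ell\) as \(a_iw_i^\top\), with \(a_i>0\) and \(\|w_i\|_2=1\).
Coordinate \(i\) of \(h_\ell\) equals \(a_i\phi_i\), where
\[
  \phi_i(x)=\psi_i(\ip{w_i}{h_{\ell-1}(x)}),\qquad
  \psi_i(u)=\sigma_\ell(a_iu)/a_i.
\]
Note that \(\psi_i\in\Sigma\) and \(|\phi_i|\le1\). Let
\(\psi_{i,j}\in\Sigma(\eta2^{-j})\) be within \(\eta2^{-j}\) of
\(\psi_i\) on \([-1,1]\). The version of neuron \(i\) at level \(j\)
is
\begin{equation}\label{eq:gate}
  \phi_{i,j}(x)=\psi_{i,j}\Bigg(
  \sum_{(c,z)\in A_{\ell-1,j}}[\ip{w_i}{c}]_\zeta\,z(x)\Bigg),
\end{equation}
and we set \(\phi_{i,0}=0\). These functions are defined for all
neurons, but only sampled ones are kept. Let
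\(p_i=a_i^2/\|W_\ell\|_F^2\). For each \(1\le q\le j\le J\), draw a
sequence \(P_{j,q}\) of \(M4^{j-q}\) indices from \(p\), independently
of each other and of all earlier choices. Define
\begin{equation}\label{eq:multilevel}
  \widehat h_{\ell,j}=\sum_{q=1}^j\frac{1}{M4^{j-q}}
  \sum_{i\in P_{j,q}}\frac{a_i}{p_i}\,(\phi_{i,q}-\phi_{i,q-1})\,e_i.
\end{equation}
That is, each \(i\in P_{j,q}\) contributes to \(A_{\ell,j}\) the pair
\((c,\phi_{i,q})\) with \(c=a_ie_i/(p_iM4^{j-q})\), and, if
\(q\ge2\), the pair \((-c,\phi_{i,q-1})\). The length of the list is
at most \(\sum_{q=1}^j2M4^{j-q}\le M4^j\), as required.

\paragraph{The output.} Treating \(W_{L'}\) as a vector of norm at
most one, we let
\[
  \widehat f(x)=\sum_{(c,z)\in A_{L'-1,J}}[\ip{W_{L'}}{c}]_\zeta\,z(x).
\]

The vector \(\widehat h_{\ell,j}\) can be far from \(h_\ell\) in the
Euclidean norm. We show that its error is the sum of a part with small
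norm, which the next layer does not expand, and a centered part with
small variance in every fixed direction.

\begin{lemma}\label{lm:error}
  For every \(x\in B_2^d\), we have
  \(\|\widehat f(x)-f(x)\|_{L_2}\le2^{1-J}\).
\end{lemma}
\begin{proof}
  Fix \(x\) and omit it from the notation. Let \(\bar h_{\ell,j}\) be
  the expectation of \(\widehat h_{\ell,j}\) conditional on the random
  choices in layers before \(\ell\). Then \(\bar h_{0,j}=x\). For
  \(\ell\ge1\), the conditional expectation of \eqref{eq:multilevel}
  telescopes, and \(\bar h_{\ell,j}=\sum_ia_i\phi_{i,j}e_i\). We prove
  by induction on \(\ell\) that, for all \(j\in[J]\), all fixed unit
  vectors \(u\), and each entry \((c,z)\) of \(A_{\ell,j}\),
  \begin{equation}\label{eq:induct}
    \E\|\bar h_{\ell,j}-h_\ell\|_2^2\le\frac{\ell}{L}\,4^{-j};\qquad
    \E\ip{u}{\widehat h_{\ell,j}-\bar h_{\ell,j}}^2\le\frac{4^{-j}}{4sL};
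    \qquad\|z\|_{L_2}\le2.
  \end{equation}
  For \(\ell=0\), the first and third claims are clear, and the second
  follows from \eqref{eq:jl-var} since \(M\ge8sL\).

  Assume \eqref{eq:induct} for \(\ell-1\), and let
  \(Y_j=\widehat h_{\ell-1,j}-h_{\ell-1}\). The vector
  \(\bar h_{\ell-1,j}-h_{\ell-1}\) is determined by the layers before
  \(\ell-1\), and \(\widehat h_{\ell-1,j}-\bar h_{\ell-1,j}\) has mean
  zero given these layers. The cross term therefore vanishes, and
  applying the second claim to each row of a fixed matrix \(W\) gives
  \begin{equation}\label{eq:apply}
    \E\|WY_j\|_2^2\le
    \left(\frac{\ell-1}{L}\|W\|^2+\frac{\|W\|_F^2}{4sL}\right)4^{-j}.
  \end{equation}
  Rounding changes the argument of \(\psi_{i,j}\) in \eqref{eq:gate}
  by at most \(\frac\zeta2\sum_{(c,z)}|z|\), which has \(L_2\) norm at
  most \(\zeta M4^J=\eta2^{-J}\). The function \(\psi_{i,j}\) is
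  \(1\)-Lipschitz on \(\R\), and is within \(\eta2^{-j}\) of
  \(\psi_i\) at the point \(\ip{w_i}{h_{\ell-1}}\in[-1,1]\). Hence
  \begin{equation}\label{eq:neuron}
    \|\phi_{i,j}-\phi_i\|_{L_2}\le\|\ip{w_i}{Y_j}\|_{L_2}+2\eta2^{-j}.
  \end{equation}
  Using \eqref{eq:apply} with \(W=w_i^\top\), we get
  \begin{equation}\label{eq:each}
    \|\phi_{i,j}-\phi_i\|_{L_2}\le
    \left(\sqrt{5/4}+2\eta\right)2^{-j}\le2^{1-j}.
  \end{equation}
  The bound \(2^{1-j}\) also holds for \(j=0\). In particular,
  \(\|\phi_{i,j}\|_{L_2}\le2\) for all \(i\) and \(j\). The sampled
  indices are independent of the functions \(\phi_{i,j}\), so this
  proves the third claim for layer \(\ell\).

  For the first claim, we use \eqref{eq:neuron}, the triangle
  inequality, the bound \(\sum_ia_i^2\le s\), and then
  \eqref{eq:apply} with \(W=W_\ell\):
  \begin{align*}
    \left(\E\|\bar h_{\ell,j}-h_\ell\|_2^2\right)^{1/2}
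    &=\Big(\sum_ia_i^2\|\phi_{i,j}-\phi_i\|_{L_2}^2\Big)^{1/2}
    \le\left(\E\|W_\ell Y_j\|_2^2\right)^{1/2}+2\eta\sqrt s\,2^{-j}\\
    &\le\left(\sqrt{\frac{\ell-1}{L}+\frac1{4L}}+\frac1{4L}\right)2^{-j}.
  \end{align*}
  The square root is at most \(1\), so the square of the last
  parenthesis is at most
  \(\frac{\ell-1}{L}+\frac1{4L}+\frac1{2L}+\frac1{16L^2}\le\frac\ell L\).

  For the second claim, \eqref{eq:each} gives
  \(\|\phi_{i,q}-\phi_{i,q-1}\|_{L_2}\le6\cdot2^{-q}\) for every
  \(i\). Given the earlier layers, the summands in
  \eqref{eq:multilevel} are independent. Bounding their variances by
  second moments, and using \(a_i^2/p_i\le s\), we get
  \[
    \E\ip{u}{\widehat h_{\ell,j}-\bar h_{\ell,j}}^2
    \le\sum_{q=1}^j\frac{1}{M4^{j-q}}\sum_i\frac{a_i^2}{p_i}u_i^2\,
    \E(\phi_{i,q}-\phi_{i,q-1})^2
    \le\frac{36sJ}{M}\,4^{-j}\le\frac{4^{-j}}{4sL}.
  \]
  This completes the induction. Finally, \(\widehat f\) has the form
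  \eqref{eq:gate} with \(\ell=L'\), \(j=J\), the identity as
  activation, and \(W_{L'}\) in place of \(w_i\). The proof of
  \eqref{eq:each} applies to it, and gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:width}]
  The function \(\widehat f\) is computed by a network with one gate
  for each entry of each list \(A_{\ell,j}\), \(\ell\ge1\), and an
  output gate. A gate of level \(q\) in layer \(\ell\) reads the
  entries of \(A_{\ell-1,q}\). This wiring depends only on
  \(L',M,J\). Given the Gaussian vectors, \(\widehat f\) is therefore
  determined by \(L'\), the rounded weights, and the activations of
  the gates. We do not need to record which neurons were sampled.

  In one layer, the sequence \(P_{j,q}\) creates at most \(2M4^{j-q}\)
  gates of level at most \(q\), each with at most \(M4^q\) weights.
  Summing over \(q\le j\le J\) and the layers, and including the
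  output gate, the number of weights is at most
  \[
    K=3LJM^24^J\lesssim L^3s^4J^3/t^2.
  \]
  The logarithm of the number of possible activations for a gate of
  level \(q\) is \(O(2^q/\eta)=O(M4^q)\). By the same sum, there are
  \(e^{O(K)}\) ways to choose all activations.

  Before rounding, each weight is of the form \(\ip wc\), where
  \(\|w\|_2\le1\) and \(w\) is independent of \(c\). If \(c\) belongs
  to the input layer, then \(\E\ip wc^2\le1\). Otherwise, given \(w\),
  we have \(\E\ip wc^2\le\sum_i(a_i^2/p_i)\ip{w}{e_i}^2\le s\). By
  Markov's inequality and a union bound, with probability at least
  \(\frac{15}{16}\) all rounded weights have absolute value at most
  \(5\sqrt{sK}\).

  Let \(\cH\) be the set of all networks with this wiring, for some
  \(L'\le L\), that read the given Gaussian projections, have weights
  in \(\zeta\mathbb Z\cap[-5\sqrt{sK},5\sqrt{sK}]\), and use
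  activations from \(\Sigma(\eta2^{-q})\) at level \(q\). This set
  does not depend on \(f\), it contains the zero function, and
  \[
    \log|\cH|\lesssim K\log(sK/\zeta)
    \lesssim\frac{L^3s^4}{t^2}\log^4\left(\frac{2Ls}{t}\right).
  \]
  We replace \(\widehat f\) by zero if one of its weights is too
  large. Since \(2^{1-J}\le t/4\), Lemma~\ref{lm:error} and Markov's
  inequality show that
  \(\Pr(|\widehat f(x)-f(x)|>t)\le\frac1{16}+\frac1{16}\). Each
  element of \(\cH\) can be written in the form \eqref{eq:net} by
  absorbing the Gaussian projections into the first matrix and
  rescaling each gate.
\end{proof}

\section{Representations Independent of Depth}

We now take \(s=1\). A matrix of Frobenius norm at most one contracts
all but at most one direction by a constant factor. As a result, the
set of hidden states quickly becomes small.

\begin{lemma}\label{lm:cover}
  Let \(0<\tau<1\) and \(L_0=\lceil10\log(1/\tau)\rceil\). For any
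  network of the form \eqref{eq:normal} with \(s=1\) and depth greater
  than \(L_0\), there is an \(\ell\le L_0\) such that
  \(K_\ell=\{W_\ell h_{\ell-1}(x):x\in B_2^d\}\) is covered by at most
  \(3/\tau^2\) balls of radius \(\tau\).
\end{lemma}
\begin{proof}
  Let \(\|W\|_F\le1\), let \(\lambda_1\ge\lambda_2\ge\cdots\) be its
  singular values, and let \(v\) be a top left singular vector. If
  \(\lambda_1\le0.9\), the image of the unit ball under \(W\) lies in
  one ball of radius \(0.9\). Otherwise \(\lambda_2^2\le0.19\). Every
  point of the image is then \(av+v'\), with \(|a|\le1\),
  \(v'\perp v\), and \(\|v'\|_2^2\le0.19\). So the image is covered by
  the two balls centered at \(\pm v/2\) of radius
  \(\sqrt{0.25+0.19}<\frac23\).

  The activation maps a ball into a ball of the same radius. By
  induction, \(K_\ell\) is covered by \(2^b\) balls of radius
  \(r_\ell=0.9^{\ell-b}(2/3)^b\), where \(b\) counts the matrices
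  among \(W_1,\ldots,W_\ell\) that fall in the second case. Take the
  first \(\ell\) with \(r_\ell\le\tau\). Then \(\ell\le L_0\), because
  \(0.9^{10}<1/e\). Also \(r_\ell>2\tau/3\), so
  \(2^b\le(3/2)^{2b}\le r_\ell^{-2}\le3/\tau^2\).
\end{proof}

\begin{lemma}\label{lm:depth}
  For \(0<t\le1\), the class \(\cN(1)\) has a \((t,m)\)-representation
  with \(m\lesssim t^{-2}\log^{10}(2/t)\).
\end{lemma}
\begin{proof}
  Let \(\tau=t/17\), let \(L_0\) be as in Lemma~\ref{lm:cover}, and
  let \(k=\lceil C\log(1/\tau)\rceil\) for a large constant \(C\).
  Networks of depth at most \(L_0\) are represented by
  Lemma~\ref{lm:width}. We represent the deeper ones by a second set,
  and take the union of the two.

  By Lemmas~\ref{lm:median} and~\ref{lm:width}, the class
  \(\cN(10,1,L_0)\) has a \((\tau/\sqrt k,m',1/(100k))\)-representation
  with \(m'\lesssim\tau^{-2}\log^9(1/\tau)\). Let
  \(\cH_1,\ldots,\cH_k\) be independent copies of it. A \emph{table}
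  is a list of at most \(3/\tau^2\) pairs \((v_i,b_i)\), where
  \(v_i\in(\tau/\sqrt k)\mathbb Z^k\cap3B_2^k\) and
  \(b_i\in\tau\mathbb Z\cap[-1,1]\). A table and a tuple
  \(g\in\cH_1\times\cdots\times\cH_k\) define the function that maps
  \(x\) to \(b_i\), for the first \(i\) minimizing
  \(\|v_i-g(x)\|_2\). Let \(\cH\) be the set of all such functions. It
  contains zero, and
  \[
    \log|\cH|\lesssim km'+\tau^{-2}k\log(k/\tau)
    \lesssim t^{-2}\log^{10}(2/t).
  \]

  Let \(f\in\cN(1)\) have depth greater than \(L_0\), take \(\ell\)
  from Lemma~\ref{lm:cover}, and put \(Y(x)=W_\ell h_{\ell-1}(x)\).
  The remaining layers are \(1\)-Lipschitz, so
  \begin{equation}\label{eq:rest}
    |f(x)-f(x')|\le\|Y(x)-Y(x')\|_2.
  \end{equation}
  Choosing a point of \(K_\ell\) in each ball of the cover that meets
  it, we get at most \(3/\tau^2\) inputs \(x^{(i)}\) such that every
  \(Y(x)\) is within \(2\tau\) of some \(Y(x^{(i)})\).

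  Let \(T\) have \(k\) rows and independent \(N(0,1/k)\) entries,
  independent of \(\cH\). If \(\|TW_\ell\|_F>10\), or
  \(\|TY(x^{(i)})\|_2>2\) for some \(i\), set \(\widehat f=0\).
  Otherwise each coordinate of \(TY\) is a function in
  \(\cN(10,1,L_0)\), and we let \(g\) consist of the approximations of
  these coordinates in \(\cH_1,\ldots,\cH_k\). We choose a table with
  \(\|v_i-TY(x^{(i)})\|_2\le\tau\) and \(|b_i-f(x^{(i)})|\le\tau\),
  and let \(\widehat f\) be the resulting element of \(\cH\).

  Fix \(x\). Since \(\E\|TW_\ell\|_F^2\le1\), we have
  \(\|TW_\ell\|_F\le10\) with probability at least \(0.99\). By
  \eqref{eq:jl}, with probability at least \(0.99\), the matrix \(T\)
  preserves the norms of all vectors \(Y(x^{(i)})\) and
  \(Y(x^{(i)})-Y(x)\) within a factor of \(2\). For any \(T\) with
  both properties, \(\|g(x)-TY(x)\|_2\le\tau\) holds with probability
  at least \(0.99\). Suppose all three events occur. Some
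  \(TY(x^{(i)})\) is within \(4\tau\) of \(TY(x)\), so the minimizing
  index \(i\) has \(\|v_i-g(x)\|_2\le6\tau\). For this index,
  \(\|TY(x^{(i)})-TY(x)\|_2\le8\tau\), and hence
  \(\|Y(x^{(i)})-Y(x)\|_2\le16\tau\). By \eqref{eq:rest},
  \(|\widehat f(x)-f(x)|\le17\tau=t\).
\end{proof}

\section{Instantiation of the Mechanisms}

\begin{proof}[Proof of Theorems~\ref{thm:frob} and~\ref{thm:spec}]
  Apply Lemma~\ref{lm:depth}, respectively Lemma~\ref{lm:width}, with
  \(t=\rho/B\), and multiply all functions by \(B\). This gives a
  representation of \(\cF\) of accuracy \(\rho\), and the bounds
  follow from Lemma~\ref{lm:margin}. In the second case the output is
  a median of \(O(\log(n/\beta))\) networks by
  Lemmas~\ref{lm:median} and~\ref{lm:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
  Replacing the loss by \(\loss(Bu,y)/B\), we may assume \(B=1\). For
  all \(j\le\log_2n\), the class has a
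  \((2^{-j},\kappa4^j)\)-representation, where
  \(\kappa=C\log^{10}n\) for \(\cN(1)\), and
  \(\kappa=CL^3s^4\log^4(Lsn)\) for \(\cN(1,s,L)\), with \(C\) a large
  constant. If \(\eps n<4\kappa\), we output zero, which has excess
  risk at most \(1\). Otherwise we use Lemma~\ref{lm:chain} with
  \(J=\lfloor\frac12\log_2(\eps n/\kappa)\rfloor\). Up to a constant,
  the excess risk is at most
  \[
    2^{-J}+J\sqrt{\frac{J\kappa\log n}{n}}
    +\frac{2^JJ\kappa\log n}{\eps n}
    \lesssim\sqrt{\frac{\kappa}{\eps n}}\,\log^2n.
  \]
  Substituting the two values of \(\kappa\) gives the theorem.
\end{proof}

\section{Lower Bounds}\label{sect:lb}

Our lower bounds use only linear functions of norm at most \(B\),
which belong to all the classes above.

\subsection{Arbitrary Outputs}

Bounds like the following are known for linear
prediction~\cite{NUZ20,ABGMU22}. We include a proof that applies to
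outputs of any form, since our mechanisms are not proper.

\begin{theorem}\label{thm:lb}
  Let \(\delta\le\eps/100\), \(\eps n\ge1\), and \(B\ge3\rho\), and
  let \(d\) be large enough. For any \((\eps,\delta)\)-differentially
  private mechanism with output \(h\), there is a distribution \(\mu\)
  for which \(\opt_\rho=0\) always, and
  \[
    \E\err_\mu(h)\gtrsim\min\left\{1,\frac{B^2}{\rho^2\eps n}\right\}.
  \]
  For the loss \(|u-y|\), any such mechanism has expected excess risk
  \(\gtrsim B/\sqrt{\eps n}\) on some distribution.
\end{theorem}
\begin{proof}
  Let \(k<d\), \(\gamma>0\), and \(0<p\le\min\{1,k/(10\eps n)\}\). For
  \(\theta\in\{-1,+1\}^k\), let \(\mu_\theta\) give mass \(p/k\) to
  each example \((e_i,\gamma\theta_i)\), \(i\in[k]\), and the
  remaining mass to \((e_{k+1},\gamma)\). Say that \(h\) errs at \(i\)
  if \(\theta_ih(e_i)\le0\).

  Let \(\theta\) and \(\theta'\) differ only in coordinate \(i\), with
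  \(\theta_i=1\), and couple the two samples so that they have the
  same points. By Markov's inequality, they differ in at most
  \(1/\eps\) examples with probability at least \(0.9\). For two such
  samples, let \(a\) and \(a'\) be the probabilities that
  \(h(e_i)>0\). Then \(a\le ea'+0.03\) by \eqref{eq:group}, so the two
  probabilities of erring at \(i\) sum to at least
  \(1-a+a'\ge0.97/e\). Averaging over \(\theta\) and \(i\), there is a
  \(\theta\) for which the expected fraction of coordinates where
  \(h\) errs is at least \(0.9\cdot0.97/(2e)>\frac17\).

  For the first claim, take \(\gamma=1\),
  \(k=\lfloor B^2/(4\rho^2)\rfloor-1\), and the largest allowed \(p\).
  The vector \(2\rho(e_{k+1}+\sum_i\theta_ie_i)\) has norm at most
  \(B\) and margin \(2\rho\), while \(\E\err_\mu(h)\ge p/7\). For the
  second, take \(p=1\), \(k=\lceil10\eps n\rceil\), and
  \(\gamma=B/\sqrt k\). The vector \(\gamma\sum_i\theta_ie_i\) has
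  norm \(B\) and zero risk, while \(\E R_\mu(h)\ge\gamma/7\).
\end{proof}

\subsection{Linear Outputs}

The output of Algorithm~\ref{alg:chain} is in general not linear, even
when \(\cF\) consists of linear functions. A packing argument shows
that this cannot be avoided.

\begin{theorem}\label{thm:lb-linear}
  Let \(\eps n\ge1\), and let \(d=\lceil C(\eps n)^{2/3}\rceil\) for a
  large enough constant \(C\). Suppose an \(\eps\)-differentially
  private mechanism outputs a linear function \(\ip{w}{\cdot}\), with
  \(w\in\R^d\) of any norm. Then, for the loss \(|u-y|\) and some
  distribution \(\mu\) on \(B_2^d\times\{0,1\}\),
  \[
    \E R_\mu(w)-\min_{\|v\|_2\le1}R_\mu(v)\gtrsim(\eps n)^{-1/3}.
  \]
\end{theorem}
\begin{proof}
  Let \(U\) be uniform in the cube \(Q=\{\pm1/\sqrt d\}^d\), and let
  \(\gamma=16/\sqrt d\le\frac12\). For \(v\in Q\), let \(\mu_v\)
  produce \((v,1)\) with probability \(\gamma\), and \((U,0)\)
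  otherwise. Then \(R_{\mu_v}(v)\le1/\sqrt d\). Khintchine's
  inequality \(\E|\ip wU|\ge\|w\|_2/\sqrt{2d}\)~\cite{Sza76} gives
  \[
    R_{\mu_v}(w)\ge\frac{\|w\|_2}{2\sqrt{2d}}
    +\frac{16}{\sqrt d}\,|1-\ip wv|.
  \]
  Call \(w\) good for \(v\) if \(R_{\mu_v}(w)\le8/\sqrt d\). This
  requires \(\|w\|_2^2\le512\) and \(\ip wv\ge\frac12\). By
  Hoeffding's inequality, any fixed \(w\) is good for at most an
  \(e^{-d/4096}\) fraction of \(Q\).

  Choose \(v\) uniformly from \(Q\). Let \(S_0\) consist of \(n\)
  independent copies of \((U,0)\), and obtain \(S\) by replacing each
  example with \((v,1)\) independently with probability \(\gamma\).
  Then \(S\) is a sample from \(\mu_v\), and \(S_0\) is independent of
  \(v\). With probability at least \(\frac12\), at most \(2\gamma n\)
  examples are replaced. By \eqref{eq:group}, the output on \(S\) is
  good for \(v\) with probability at most
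  \[
    \frac12+\exp\left(\frac{32\eps n}{\sqrt d}-\frac{d}{4096}\right)
    \le\frac34,
  \]
  if \(C\) is large enough. Hence, for some \(v\), we have
  \(\E R_{\mu_v}(w)\ge2/\sqrt d\), and the excess risk is at least
  \(1/\sqrt d\).
\end{proof}

\begin{thebibliography}{ABGMU22}

\bibitem[ABGMU22]{ABGMU22} R.~Arora, R.~Bassily, C.~Guzm\'an,
  M.~Menart, and E.~Ullah. Differentially private generalized linear
  models revisited. In \emph{NeurIPS}, 2022.

\bibitem[AGNZ18]{AGNZ18} S.~Arora, R.~Ge, B.~Neyshabur, and Y.~Zhang.
  Stronger generalization bounds for deep nets via a compression
  approach. In \emph{ICML}, 2018.

\bibitem[ALMM19]{ALMM19} N.~Alon, R.~Livni, M.~Malliaris, and
  S.~Moran. Private PAC learning implies finite Littlestone dimension.
  In \emph{STOC}, 2019.

\bibitem[BBNS19]{BBNS19} J.~B{\l}asiok, M.~Bun, A.~Nikolov, and
  T.~Steinke. Towards instance-optimal private query release. In
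  \emph{SODA}, 2019.

\bibitem[BFT17]{BFT17} P.~Bartlett, D.~Foster, and M.~Telgarsky.
  Spectrally-normalized margin bounds for neural networks. In
  \emph{NeurIPS}, 2017.

\bibitem[BMS22a]{BMS22} R.~Bassily, M.~Mohri, and A.~T. Suresh.
  Differentially private learning with margin guarantees. In
  \emph{NeurIPS}, 2022.

\bibitem[BMS22b]{BMS22open} R.~Bassily, M.~Mohri, and A.~T. Suresh.
  Open problem: Better differentially private learning algorithms with
  margin guarantees. In \emph{COLT}, PMLR 178:5638--5643, 2022.

\bibitem[BNS13]{BNS13} A.~Beimel, K.~Nissim, and U.~Stemmer.
  Characterizing the sample complexity of private learners. In
  \emph{ITCS}, 2013.

\bibitem[BST14]{BST14} R.~Bassily, A.~Smith, and A.~Thakurta. Private
  empirical risk minimization: Efficient algorithms and tight error
  bounds. In \emph{FOCS}, 2014.

\bibitem[DG19]{DG19} A.~Daniely and E.~Granot. Generalization bounds
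  for neural networks via approximate description length. In
  \emph{NeurIPS}, 2019.

\bibitem[DG24]{DG24} A.~Daniely and E.~Granot. On the sample
  complexity of two-layer networks: Lipschitz vs.\ element-wise
  Lipschitz activation. In \emph{ALT}, 2024.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and
  A.~Smith. Calibrating noise to sensitivity in private data analysis.
  In \emph{TCC}, 2006.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations
  of differential privacy. \emph{Foundations and Trends in Theoretical
    Computer Science}, 9(3--4), 2014.

\bibitem[FX14]{FX14} V.~Feldman and D.~Xiao. Sample complexity bounds
  on differentially private learning via communication complexity. In
  \emph{COLT}, 2014.

\bibitem[Gil08]{Gil08} M.~Giles. Multilevel Monte Carlo path
  simulation. \emph{Operations Research}, 56(3), 2008.

\bibitem[GRS18]{GRS18} N.~Golowich, A.~Rakhlin, and O.~Shamir.
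  Size-independent sample complexity of neural networks. In
  \emph{COLT}, 2018.

\bibitem[GTU22]{GTU22} A.~Ganesh, A.~Thakurta, and J.~Upadhyay.
  Differentially private sampling from Rashomon sets, and the
  universality of Langevin diffusion for convex optimization.
  arXiv:2204.01585, 2022.

\bibitem[KT59]{KT59} A.~N. Kolmogorov and V.~M. Tikhomirov.
  \(\eps\)-entropy and \(\eps\)-capacity of sets in function spaces.
  \emph{Uspekhi Mat.\ Nauk}, 14(2), 1959.

\bibitem[MS23]{MS23} R.~Magen and O.~Shamir. Initialization-dependent
  sample complexity of linear predictors and neural networks. In
  \emph{NeurIPS}, 2023.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via
  differential privacy. In \emph{FOCS}, 2007.

\bibitem[NBS18]{NBS18} B.~Neyshabur, S.~Bhojanapalli, and N.~Srebro. A
  PAC-Bayesian approach to spectrally-normalized margin bounds for
  neural networks. In \emph{ICLR}, 2018.

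\bibitem[Nik23]{Nik23} A.~Nikolov. Private query release via the
  Johnson-Lindenstrauss transform. In \emph{SODA}, 2023.

\bibitem[NTS15]{NTS15} B.~Neyshabur, R.~Tomioka, and N.~Srebro.
  Norm-based capacity control in neural networks. In \emph{COLT},
  2015.

\bibitem[NUZ20]{NUZ20} H.~L. Nguyen, J.~Ullman, and L.~Zakynthinou.
  Efficient private algorithms for learning large-margin halfspaces.
  In \emph{ALT}, 2020.

\bibitem[Pre26]{Pre26} A sample complexity bound for deep neural
  networks with Frobenius and operator norm constraints. Preprint,
  arXiv:2612.08890, 2026.

\bibitem[Sel23]{Sel23} M.~Sellke. On size-independent sample
  complexity of ReLU networks. arXiv:2306.01992, 2023.

\bibitem[Sza76]{Sza76} S.~Szarek. On the best constants in the
  Khinchin inequality. \emph{Studia Mathematica}, 58(2), 1976.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional
    Probability}. Cambridge University Press, 2018.

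\end{thebibliography}

\end{document}
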